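\documentclass[preprint,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ha}{\hat a}
\newcommand{\tW}{\widetilde W}
\journal{}

\begin{document}
\begin{frontmatter}

\title{On non-negative solutions to sparse systems of random linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Landmann and Engel predicted by the replica method that $N$ dense random linear equations acquire a non-negative solution when the number of unknowns passes an explicit value $\alpha_cN$. We determine the threshold rigorously at every density of non-zero coefficients. It equals $\max\{\alpha_cN,(\log N)/p_+\}$, where $p_+$ is the probability that a coefficient is positive. The replica formula therefore holds down to a sharp logarithmic connectivity and fails below it. For zero-one matrices we also resolve the transition on the new branch. It follows a Gumbel law, and a generic right-hand side shifts it by a term $\log\log N$, because every equation then needs two unknowns instead of one. We apply the results to MacArthur's resource competition model and to fractional matchings in random hypergraphs.
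\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

Balance equations for concentrations, fluxes or populations are often linear, and only their non-negative solutions are meaningful. Landmann and Engel \cite{LE} studied $N$ such equations in $\alpha N$ unknowns with independent Gaussian coefficients of non-zero mean. A replica calculation gave them a critical ratio $\alpha_c$, which also locates a phase transition in a random model of resource competition \cite{TM,LE18}. They later described the two phases by the same method \cite{LE20}. In applications, however, most coefficients vanish: a reaction involves few chemicals, and a specialist consumes few resources.

Rigorous work on related questions mostly concerns dense matrices. Gaussian thresholds are accessible through conic geometry \cite{ALMT} or comparison inequalities \cite{Gordon,Stojnic,TOH}. They extend to other centred laws under bounds on normalized moments \cite{BLM,OT}, but these moments diverge as the density tends to zero. Tikhomirov \cite{Tikh} treated discrete and diluted coefficients that are symmetric and of fixed density. Recent work on random linear programs corrects nearly feasible points to feasible ones, for centred coefficients with bounded normalized moments \cite{BOT,AVZ}. At the opposite extreme, with a fixed number of unit coefficients per unknown and a constant right-hand side, the only obstruction is an empty equation \cite{Kriv,DK}.

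Here we find the threshold at all densities, for a general subgaussian law of the non-zero coefficients. There are exactly two obstructions to leading order. One is the collective obstruction of \cite{LE}, and the other is an equation without a positive coefficient. For dense matrices this proves the replica prediction. The main new content is the sparse range, in particular the logarithmic connectivity at which the two obstructions compete. There a comparison with the Gaussian model cannot decide solvability, since it does not detect a single empty equation.

Section~\ref{sec2} states the model and the main theorem. In section~\ref{sec3} we construct approximate solutions of the system and of its dual. Section~\ref{sec4} controls vectors with a few large components, and section~\ref{sec5} combines these results to locate the transition. Section~\ref{sec6} discusses special cases, section~\ref{sec7} resolves the sparse transition, and section~\ref{sec8} concludes.

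\section{Problem and notation}\label{sec2}

Let $\ha$ be an $M\times N$ matrix with independent entries $a_{\mu i}$. Each entry is zero with probability $1-p$ and is otherwise a copy of a random variable $w$. The density $p=p_N\in(0,1]$ is arbitrary. The law of $w$ is fixed, with
\[
 \P(w=0)=0,\qquad \E w>0,\qquad \E e^{cw^2}<\infty\quad\text{for some }c>0 .
\]
If $w$ is constant we require $\sup_Np<1$. Put
\[
 A=\E a_{\mu i}\asymp p,\qquad \sigma^2=\operatorname{Var}a_{\mu i}\asymp p,\qquad d=Np,\qquad p_+=\P(a_{\mu i}>0).
\]
We call the system
\begin{equation}\label{system}
 \ha^Tx=b
\end{equation}
of $N$ equations in $M$ unknowns \emph{solvable} if it has a solution $x\ge0$.

For $z\in\mathbb R^n$ let $\|z\|_k$ be the usual norm and $\|z\|_{L^k}=n^{-1/k}\|z\|_k$. The vector $b$ is deterministic, or independent of $\ha$ and conditioned upon. We scale it so that $\sum_ib_i=N$ and write
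\[
 \theta=b-\one,\qquad \phi=\frac{A\sqrt N}{\sigma}\,\theta .
\]
Our assumptions on $b$ are:
\begin{itemize}
\item[(B1)] the $b_i$ lie between two positive constants;
\item[(B2)] $\|\phi\|_{L^2}\to r\in[0,\infty)$, and $\lim_{L\to\infty}\limsup_NN^{-1}\sum_i\phi_i^2\,1_{\{|\phi_i|>L\}}=0$.
\end{itemize}
The parameter $\zeta=(\sigma B/\gamma A)^2$ of \cite{LE}, where the $b_i$ have mean $B$ and variance $\gamma^2/N$, is $r^{-2}$.

For a standard Gaussian variable $g$ set
\[
 H(\kappa)=\P(g>\kappa),\qquad J(\kappa)=\E(g-\kappa)_+,\qquad I(\kappa)=\E(g-\kappa)_+^2=H(\kappa)-\kappa J(\kappa).
\]
Since $J/H$ is decreasing, there is a unique $\kappa\ge0$ with $\kappa H(\kappa)=r^2J(\kappa)$. From now on $H,J,I$ without an argument refer to this $\kappa$, and
\begin{equation}\label{alphac}
 \alpha_c=1/H\ge2,\qquad H^2-r^2J^2=HI .
\end{equation}
For $r>0$ these relations are the equations $\alpha_cH=1$ and $1-\zeta\kappa^2=\alpha_cI$ of \cite{LE}. We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''.

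\begin{theorem}\label{main}
Let
\[
 M_c=\max\Big\{\alpha_cN,\ \frac{\log N}{p_+}\Big\}
\]
and fix $\varepsilon\in(0,1)$. If $M\ge(1+\varepsilon)M_c$, then w.h.p.\ \eqref{system} is solvable. If $M\le(1-\varepsilon)M_c$, then w.h.p.\ it is not.
\end{theorem}

By Farkas' lemma, \eqref{system} is unsolvable exactly when some $y$ satisfies
\begin{equation}\label{dual}
 \ha y\le0,\qquad b\cdot y>0 .
\end{equation}
We will show that an approximate solution of either problem excludes an exact solution of the other. The suitable measures of size are
\[
 |z|_0=p\,\#\{k:z_k\neq0\},\qquad |z|_1=p\|z\|_1,\qquad |z|_2=\sqrt p\,\|z\|_2,\qquad
 |z|_*=\min_{z=u+v}\big(|u|_1+|v|_2\big).
\]
The last norm is familiar from moment estimates for sums of independent variables \cite{JS}. It does not increase when the moduli of the components are decreased. Note that $|\theta|_2=\sqrt d\,\|\theta\|_{L^2}$ is bounded, by (B2).

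The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $N$ or on the small parameters $\omega,\tau$ used below. We fix $c_0>0$ such that $\P(|w|\ge c_0)\ge1/2$ and $\P(|a-a'|\ge c_0)\ge c_0p$ for two independent entries $a,a'$.

\section{Approximate solutions to the system and its dual}\label{sec3}

We use the convex Gaussian min--max theorem \cite{TOH}, which builds on \cite{Gordon,Stojnic}. Let the matrix $G$ and the vectors $g,h$ have independent standard Gaussian entries. If $u,v$ range over compact convex sets and $\psi$ is continuous, convex in $u$ and concave in $v$, then for every $s$
\begin{equation}\label{cgmt}
 \P\Big(\min_u\max_v\{v\cdot Gu+\psi\}>s\Big)\le
 2\,\P\Big(\min_u\max_v\{\|u\|_2\,h\cdot v-\|v\|_2\,g\cdot u+\psi\}\ge s\Big).
\end{equation}
We transfer it to our matrices by Lindeberg's replacement of entries in a free energy, in the manner of \cite{KM}.

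\begin{lemma}\label{hit}
Let $d\to\infty$ and $m,n\asymp N$. Let $\xi$ be an $m\times n$ matrix of independent copies of $(a_{\mu i}-A)/\sigma$. For fixed $K$ let $\mathcal Z\subset[-K,K]^n$ and $\mathcal T\subset[-K,K]^m$ be deterministic compact convex sets. Suppose that, w.h.p.\ over standard Gaussian $g\in\mathbb R^n$ and $h\in\mathbb R^m$, some $(z,t)\in\mathcal Z\times\mathcal T$ satisfies
\begin{equation}\label{AO}
 \big\|\,\|z\|_{L^2}\,h-t\,\big\|_2\le g\cdot z/\sqrt n .
\end{equation}
Then $\E\min_{\mathcal Z\times\mathcal T}\|\xi z/\sqrt n-t\|_{L^2}^2\to0$.
\end{lemma}

\begin{proof}
Put $\mathcal E_\xi(z,t)=\|\xi z/\sqrt n-t\|_2^2$. Apply \eqref{cgmt} with $u=z/\sqrt n$, $\|v\|_2\le1$ and $\psi=\min_{t\in\mathcal T}(-v\cdot t)$. The min--max on the left is $(\min\mathcal E_G)^{1/2}$. By \eqref{AO}, the one on the right is w.h.p.\ at most $0$. So $\min\mathcal E_G\le1$ w.h.p. As $\min\mathcal E_G/N$ has a bounded second moment, $\E\min\mathcal E_G=o(N)$.

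Fix $\beta,\delta>0$. Take a $\delta$-net $\mathcal N\subset\mathcal Z\times\mathcal T$ for the maximum norm with at most $(1+2K/\delta)^{m+n}$ points, and set $F(\xi)=-\beta^{-1}\log\sum_{\mathcal N}e^{-\beta\mathcal E_\xi}$. Then
\begin{equation}\label{sandwich}
 \min\mathcal E_\xi\le F(\xi)+\beta^{-1}\log\#\mathcal N,\qquad
 F(G)\le2\min\mathcal E_G+C\delta^2(\|G\|_{\rm op}^2+m).
\end{equation}

Let $\langle\cdot\rangle$ be the associated Gibbs average and $R_j=(\xi z)_j/\sqrt n-t_j$. The first three derivatives of $\mathcal E_\xi$ in $\xi_{jk}$ are $2R_jz_k/\sqrt n$, $2z_k^2/n$ and $0$. Hence
\[
 |\partial_{jk}^3F|\le C_{\beta,K}\,n^{-3/2}\big(1+\langle|R_j|^3\rangle\big).
\]
Let $\langle\cdot\rangle_j$ be the Gibbs average with the term $R_j^2$ omitted. Its weights do not depend on row $j$. Since $e^{-\beta R_j^2}$ decreases with $|R_j|$, Chebyshev's association inequality gives $\langle|R_j|^3\rangle\le\langle|R_j|^3\rangle_j$.

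We have $\E|\xi_{jk}|^l\le C_lp^{1-l/2}$. For fixed $(z,t)$, the fourth moment of $R_j$ without its $k$-th term is therefore at most $C_K(1+1/d)$. This remains true if some entries are Gaussian. By Taylor's formula, replacing one entry by a Gaussian changes $\E F$ by at most
\[
 C_{\beta,K}\big(n^{-3/2}p^{-1/2}+n^{-3}p^{-2}\big).
\]
Summing over all entries gives $|\E F(\xi)-\E F(G)|\le C_{\beta,K}N(d^{-1/2}+d^{-2})=o(N)$. Insert this in \eqref{sandwich}, use $\E\|G\|_{\rm op}^2\le CN$, and let $N\to\infty$, $\beta\to\infty$, $\delta\to0$ in this order.
\end{proof}

\begin{lemma}\label{approx}
(a) Suppose that $d\to\infty$ and $\liminf M/N>\alpha_c$, or that $d\asymp1$ and $Mp\to\infty$. Then w.h.p.\ there is $x$ with
\[
 c\le Mp\,x_\mu\le C\ \text{ for all }\mu,\qquad |\ha^Tx-b|_2=o(1).
\]
(b) Suppose that $d\to\infty$ and $M/N\to\alpha\in(0,\alpha_c)$. For some constant $\kappa_0>0$, w.h.p.\ there is $y$ with
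\[
 \|y\|_\infty\le C/\sqrt d,\qquad b\cdot y=0,\qquad \|(\ha y+\kappa_0\one)_+\|_{L^2}=o(1).
\]
\end{lemma}

\begin{proof}
(a) Let $d\to\infty$. Fix $\alpha>\alpha_c$ with $M\ge\alpha N$ for large $N$, and consider a block of $n=\alpha'N$ unknowns with $\alpha'\in[\alpha,3\alpha]$. Let $f(g)$ be $g-\kappa$ clipped to $[\delta,1/\delta]$, and let $s=\E f(g)$. As $\delta\to0$, the quantities $\E f^2$, $\E gf$, $s$ tend to $I$, $H$, $J$. By \eqref{alphac} we can thus fix $\delta$ so that
\begin{equation}\label{strict}
 \E f^2+\alpha's^2r^2<\alpha'(\E gf)^2\qquad\text{for all }\alpha'\ge\alpha .
\end{equation}

Let $\xi$ be the standardized $N\times n$ block of $\ha^T$, and let $\phi^L$ be $\phi$ clipped to $[-L,L]$. Take
\[
 \mathcal Z=\Big\{z\in[\delta/2,2/\delta]^n:\sum_\mu z_\mu=sn\Big\},\qquad \mathcal T=\{\sqrt{\alpha'}\,s\,\phi^L\}.
\]
W.h.p.\ the vector $(f(g_\mu))_\mu$, multiplied by a factor $1+o(1)$, belongs to $\mathcal Z$. It satisfies \eqref{AO} by \eqref{strict} and the law of large numbers. Apply Lemma~\ref{hit} and then let $L\to\infty$, using (B2). This gives a random $z\in\mathcal Z$ with
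\[
 \E\big\|\xi z/\sqrt n-\sqrt{\alpha'}\,s\,\phi\big\|_{L^2}\to0 .
\]
The convergence is uniform in $\alpha'$, because it holds along every sequence of block sizes. Put $x=z/(Asn)$ on the block and $x=0$ elsewhere. Then
\[
 \ha^Tx-b=\frac{\sigma}{As\sqrt n}\Big(\frac{\xi z}{\sqrt n}-\sqrt{\alpha'}\,s\,\phi\Big).
\]
The prefactor has order $d^{-1/2}$, so $\E|\ha^Tx-b|_2\to0$. Now partition all $M$ unknowns into such blocks and average the resulting vectors $x$.

Let instead $d\asymp1$. Put $Mp\,x_\mu=\delta+\beta_i$ if the only non-zero coefficient of unknown $\mu$ is positive and lies in equation $i$. Otherwise put $Mp\,x_\mu=\delta$. Then
\[
 \E(\ha^Tx)_i=\delta\,\E w+\beta_i(1-p)^{N-1}\E w_+ .
\]
For a small constant $\delta$ this equals $b_i$ with bounded $\beta_i>0$. Each $(\ha^Tx)_i$ has variance $O(1/(Mp))$, and the claim follows.

(b) Since $\alpha H<1$, we can fix $\kappa_0>0$ with $\alpha I(\kappa-2\kappa_0)<I/H$. Let $\xi=(\ha-A)/\sigma$, with $A$ subtracted from every entry, and take
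\[
 \mathcal Z=\{z\in[-K,K]^N:\ b\cdot z=0,\ \phi\cdot z\ge(\kappa-\kappa_0)N\},\qquad \mathcal T=[-K,\kappa-2\kappa_0]^M .
\]
By \eqref{alphac}, the vector $z^0=\sqrt{I/H}\,g+(J/H)\phi$ satisfies, in probability,
\[
 \|z^0\|_{L^2}\to1,\qquad \frac{\phi\cdot z^0}N\to\kappa,\qquad \frac{g\cdot z^0}N\to\sqrt{I/H},\qquad \frac{b\cdot z^0}N\to0 .
\]
Clip $z^0$ to $[-K/2,K/2]$ and subtract a multiple of $\one$ to obtain $z$ with $b\cdot z=0$. By (B2), $\|z-z^0\|_{L^2}$ is w.h.p.\ as small as we wish if $K$ is large. Let $t$ be the projection of $h$ on $\mathcal T$, so that
\[
 \|h-t\|_2^2/N\to\alpha I(\kappa-2\kappa_0)+\alpha I(K).
\]
For large $K$, w.h.p.\ $z\in\mathcal Z$ and \eqref{AO} holds.

Lemma~\ref{hit} now provides $z\in\mathcal Z$ with $\|(\xi z/\sqrt N-(\kappa-2\kappa_0)\one)_+\|_{L^2}=o(1)$ w.h.p. Set $y=z/(\sigma\sqrt N)$. From $b\cdot z=0$ we get $A\sum_iy_i=-\phi\cdot z/N$. Therefore $\ha y\le\xi z/\sqrt N-(\kappa-\kappa_0)\one$, which proves (b).
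\end{proof}

\section{Vectors with a few large components}\label{sec4}

The errors in Lemma~\ref{approx} are small only on average. They could matter when tested against a vector with a few very large components. We first separate such components from the rest.

\begin{lemma}\label{clip}
Let $|z|_*\le1$. Then
\begin{equation}\label{huber}
 p\sum_k|z_k|\,1_{\{|z_k|>1\}}\le4,\qquad p\sum_k\min(z_k^2,T^2)\le4T\quad(T\ge1).
\end{equation}
For every $\tau\in(0,1)$ there is a splitting $z=u+v$, with $u_k$ and $v_k$ between $0$ and $z_k$, such that
\[
 |u|_1\le4,\qquad |v|_2\le C_\tau,\qquad |u|_0\,(1+|v|_2^2)\le\tau^2 ,
\]
where $C_\tau$ depends only on $\tau$.
\end{lemma}

\begin{proof}
The function $\psi(t)=\min(t^2,|t|)$ obeys $\psi(s+t)\le2|s|+4t^2$. So $p\sum_k\psi(z_k)\le4$, which gives \eqref{huber}. Let $\nu(T)=p\,\#\{k:|z_k|>T\}$ and $L=20/\tau^2$. Since $\int_1^\infty\nu(T)\,dT\le4$, some $T\in[1,e^L]$ has $T\nu(T)\le4/L$. Let $v$ be $z$ clipped to $[-T,T]$. Then $|u|_0(1+|v|_2^2)\le5T\nu(T)\le\tau^2$.
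\end{proof}

In the next two lemmas $W$ is an $m\times n$ matrix of independent copies of $a_{\mu i}$, where $m,n\to\infty$ and
\begin{equation}\label{adm}
 m\ge cn,\qquad mp\ge c\log(m+n).
\end{equation}
We write $\tW=W-A$. The lemmas will be applied to $\ha$ and to $\ha^T$. Part (iii) below is a weighted form of the expansion argument of Berinde et al.\ \cite{BGIKS}.

\begin{lemma}\label{upper}
Each of the following holds w.h.p.
\begin{itemize}
\item[(i)] Every column of $W$ has at most $Cmp$ non-zero entries and $\ell_1$-norm at most $Cmp$. In particular, the columns in the support of a vector $u$ meet at most $C|u|_0m$ rows.
\item[(ii)] For all $z$, $\|\tW z\|_{L^2}\le C|z|_2$ and $\|\tW z\|_{L^1}\le C|z|_*$.
\item[(iii)] Given $\omega>0$, there is a constant $\epsilon(\omega)>0$ such that for all $u$ with $|u|_0\le\epsilon(\omega)$, all sets $E$ of rows, and both $f(t)=t_+$ and $f(t)=|t|$,
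\[
 \frac1m\sum_{j\notin E}f\big((Wu)_j\big)\ge\frac1m\sum_{j\notin E}\sum_kf(W_{jk}u_k)-\omega|u|_1 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Chernoff's bound and \eqref{adm}. It implies $\|\tW z\|_{L^1}\le C|z|_1$.

For (ii) let $\Lambda$ be the largest Euclidean norm of a row or column of $\tW$. Seginer's theorem \cite{Seginer} for matrices with independent, identically distributed centred entries states that $\E\|\tW\|_{\rm op}^l\le C^l\,\E\Lambda^l$ for $1\le l\le2\log\max(m,n)$. Since $\E e^{cW_{jk}^2}\le1+Cp$, we have $\P(\Lambda^2>Cmp+s)\le e^{-cs}$ for $s\ge0$. Taking $l=\lceil\log(m+n)\rceil$ and using Markov's inequality gives $\|\tW\|_{\rm op}\le C\sqrt{mp}$ w.h.p. This is the first bound. Together with (i) it gives the second.

For (iii), given a set $S$ of $s$ columns, let $\Gamma(S)$ be the sum of $|W_{jk}|$ over $k\in S$ and over the rows $j$ with at least two non-zero entries in $S$. Put $\chi=\E e^{L|w|}$ and assume $sp\le\chi^{-2}$. Each row contributes to $\E e^{L\Gamma(S)}$ a factor at most $1+\sum_{l\ge2}(sp\chi)^l/l!\le1+sp$. Hence
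\[
 \P\big(\Gamma(S)\ge\omega smp/2\big)\le e^{-(L\omega/2-1)smp}\le n^{-3s}
\]
if $L=L(\omega)$ is large. By a union bound, w.h.p.\ $\Gamma(S)<\omega smp/2$ for all non-empty $S$ with $sp\le\epsilon(\omega):=\chi^{-2}$.

Order the support of $u$ by decreasing $|u_k|$, and let $S_l$ consist of its first $l$ elements. In each row, call the first non-zero entry in this order leading. Every non-leading entry in a column of $S_l$ is counted in $\Gamma(S_l)$. Summation by parts therefore bounds the sum of $|W_{jk}u_k|$ over non-leading entries by $\omega mp\|u\|_1/2$. If row $j$ contributes $e_j$ to this sum, then $f((Wu)_j)\ge\sum_kf(W_{jk}u_k)-2e_j$. Summing over $j\notin E$ proves (iii).
\end{proof}

The following lower bound adapts to the norm $|\cdot|_*$ the distinction between compressible and spread vectors from \cite{LPRT,RV}.

\begin{lemma}\label{lower}
Fix $\eta>0$. There are $c_1,\rho>0$ such that the following holds w.h.p. Let $E$ be a set of at most $\rho m$ rows, let $\lambda\in\mathbb R$, and let $z$ be supported on columns $k$ with $\sum_{j\notin E}|W_{jk}|\ge\eta mp$. Then
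\begin{equation}\label{low}
 \big\|(\tW z+\lambda\one)\,1_{E^c}\big\|_{L^1}\ge c_1|z|_*
\end{equation}
in each of these cases:
\begin{itemize}
\item[(a)] $z$ has at most $\rho n$ non-zero components;
\item[(b)] $m/n\to\infty$;
\item[(c)] $m\ge2n$, $np\to\infty$ and $E=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
Normalize $|z|_*=1$ and call the left side of \eqref{low} $\Delta$. We may assume $\Delta\le\delta$ for a small constant $\delta$. Then $|\lambda|\le C$ by Lemma~\ref{upper}(ii). The same lemma shows that $\Delta$ is $C$-Lipschitz in $(z,\lambda)$ for the norm $|z|_*+|\lambda|$.

Let $u$ consist of the components of $z$ with modulus above $T$, and let $v=z-u$. By \eqref{huber}, $|u|_1\le4$, $|u|_0\le4/T$ and $|v|_2^2\le4T$. The vector
\[
 Wu=(\tW z+\lambda\one)-\tW v+\Big(A\sum_ku_k-\lambda\Big)\one
\]
is supported on at most $Cm/T$ rows. For large $T$, Lemma~\ref{upper}(iii) with $\omega=\eta/2$ gives
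\[
 \tfrac12\eta|u|_1\le\delta+C|v|_2+C/T ,
\]
with $C$ independent of $T$ and $\delta$. Since $|u|_1+|v|_2\ge1$, we can fix $T$ and $\delta$ so that $|v|_2\ge c_2>0$. It remains to bound $\Delta$ on the deterministic set $\mathcal S$ of pairs $(z,\lambda)$ with $|z|_*=1$, $|\lambda|\le C$ and $|v|_2\ge c_2$.

Fix such a pair. The variable $(\tW v)_j$ has variance at least $c$ and fourth moment at most $C(|v|_2^4+T^2|v|_2^2)\le C$. Apply the Paley--Zygmund inequality to its difference with an independent copy, and condition on $(\tW u)_j$. This gives $\P(|(\tW z)_j+\lambda|\ge c_3)\ge c_3$ for a constant $c_3>0$. Except with probability $e^{-c_3m/8}$, at least $c_3m/2$ rows satisfy this inequality. Then $\Delta\ge c_3^2/4$ for every $E$ of size at most $c_3m/4$.

For a small constant $t$, the set $\mathcal S$ has a $t$-net of size at most $(C/t)^{n+1}$. Its part with at most $\rho n$ non-zero components has a $t$-net of size at most $\binom n{\lfloor\rho n\rfloor}(C/t)^{\rho n+1}$. A union bound and the Lipschitz property prove (b), and prove (a) for small $\rho$.

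For (c), call $z$ spread if more than $\rho n$ of its components exceed $\rho'/\sqrt{np}$ in modulus. If $z$ is not spread, its smaller components form a vector with $|\cdot|_2\le\rho'$. Then (a) gives $\Delta\ge c_1(1-\rho')-C\rho'\ge c_1/2$, once $\rho'$ is fixed small enough.

For spread $z$ we use the Kolmogorov--Rogozin inequality \cite{Rogozin}. With $Q(X,t)=\sup_s\P(s\le X\le s+t)$, independent $X_k$ and $0<t_k\le t$, it states
\[
 Q\Big(\sum_kX_k,t\Big)\le Ct\Big(\sum_kt_k^2\big(1-Q(X_k,t_k)\big)\Big)^{-1/2}.
\]
Take $X_k=W_{jk}z_k$ and $t_k=c_0\rho'/(2\sqrt{np})\to0$. For more than $\rho n$ indices $1-Q(X_k,t_k)\ge c_0p/2$. Thus $Q((\tW z)_j,t)\le Ct$ for each fixed $t$ and large $N$. It follows that $\E\exp(-|(\tW z)_j+\lambda|/t)\le Ct$, and hence
\[
 \P(\Delta\le C't)\le(Ce^{C'}t)^m .
\]
Let $C'$ exceed the Lipschitz constant by one. The spread pairs have a $t$-net of size at most $(C/t)^{n+1}$. As $m\ge2n$, the union bound tends to zero for a small constant $t$. So w.h.p.\ $\Delta\ge t$ for all spread pairs. Decreasing $c_1$ completes the proof.
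\end{proof}

\section{The transition point}\label{sec5}

We prove solvability in a form that tolerates small changes of the system. This will be needed in section~\ref{sec7}.

\begin{proposition}\label{sat}
Let $\liminf M/N>\alpha_c$, $M\le N^2$ and $Mp\ge c\log N$, and let $d\to\infty$ or $d\asymp1$. Fix $\eta>0$ and a sequence $\delta_N\to0$. W.h.p.\ the following holds for every set $S$ of equations, every set $D$ of at most $\delta_NM$ unknowns, and every $b'\in[\eta,1/\eta]^N$ with $|b'-b|_2\le\delta_N$. If
\begin{equation}\label{cover}
 \sum_{\mu\notin D}(a_{\mu i})_+\ge\eta Mp\qquad(i\in S),
\end{equation}
then the equations $\sum_{\mu\notin D}a_{\mu i}x_\mu=b_i'$, $i\in S$, have a non-negative solution.
\end{proposition}

\begin{proof}
Fix a small $\omega$, and then $\tau\le\omega$ with $\tau^2\le\epsilon(\omega)$. Work on the events of Lemmas~\ref{approx}(a), \ref{upper} and \ref{lower} for $W=\ha$. If there is no solution, Farkas' lemma gives $y$ supported on $S$ with
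\[
 (\ha y)_\mu\le0\quad(\mu\notin D),\qquad b'\cdot y>0,\qquad |y|_*=1 .
\]
Split $y=u+v$ by Lemma~\ref{clip}. Let $U$ consist of $D$ and all unknowns that occur in an equation in the support of $u$. Then $\#U\le(C|u|_0+\delta_N)M\le M/2$. Outside $U$ we have $\ha u=0$ and $\ha v\le0$.

Write $\ha v=\tW v+\lambda\one$ with $\lambda=A\sum_iv_i$. We claim that $|\lambda|\le C$. Averaging over the complement of $U$ gives $\lambda\le2\|\tW v\|_{L^1}\le C$. For the other direction, $p\,b'\cdot v>-p\,b'\cdot u\ge-C$. Moreover $p\,|(b'-\one)\cdot v|\le C|v|_*\le C$, because $\|b'-\one\|_\infty$ and $|b'-\one|_2$ are bounded. Subtracting gives $p\sum_iv_i\ge-C$, and the claim follows.

The Cauchy--Schwarz inequality now yields
\begin{equation}\label{onU}
 \|(\ha v)_+\|_{L^1}\le\|(\ha v)1_U\|_{L^1}\le C\sqrt{\#U/M}\,(1+|v|_2)\le C\tau+o(1).
\end{equation}
On $U\setminus D$ we have $\ha u\le-\ha v$. So Lemma~\ref{upper}(iii) with $E=D$, together with \eqref{cover} and \eqref{onU}, gives
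\begin{equation}\label{uplus}
 \eta|u_+|_1\le4\omega+C\tau+o(1).
\end{equation}

Let $x$ be the approximate solution from Lemma~\ref{approx}(a). Since $|v|_2\le C_\tau$, we have $p\,b'\cdot v=p\,x\cdot\ha v+o(1)$. The bounds on $b_i'$ and $x_\mu$ then imply
\[
 c|u_-|_1-C|u_+|_1\le-p\,b'\cdot u<p\,b'\cdot v\le C\|(\ha v)_+\|_{L^1}-c\|(\ha v)_-\|_{L^1}+o(1).
\]
With \eqref{onU} and \eqref{uplus} this shows $|u|_1+\|\ha v\|_{L^1}\le C\omega+o(1)$.

Finally, Lemma~\ref{lower} applies to $v$ with $E=\emptyset$. Case (c) holds if $d\to\infty$, because $\alpha_c\ge2$, and case (b) holds if $d\asymp1$. Hence $1\le|u|_1+|v|_*\le C\omega+o(1)$, a contradiction for small $\omega$.
\end{proof}

\begin{proposition}\label{unsat}
If $d\ge c\log N$ and $M/N\to\alpha\in(0,\alpha_c)$, then w.h.p.\ \eqref{system} is unsolvable.
\end{proposition}

\begin{proof}
We use section~\ref{sec4} with $W=\ha^T$, and Lemma~\ref{upper}(ii) also with $\ha$.

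\emph{Removing light unknowns.} Call an unknown light if fewer than $d/4$ of its coefficients have modulus at least $c_0$. This has probability at most $e^{-d/16}$. Let $E$ be the set of equations containing a light unknown. If $d\ge32\log N$, then w.h.p.\ $E=\emptyset$. Otherwise Markov's inequality and Lemma~\ref{upper}(i) give $\#E\le N^{1-c}$ w.h.p.

In the latter case, condition on the set of light unknowns and on their coefficients. Any other unknown has at least $l$ non-zero coefficients in $E$ with probability at most $2(p\,\#E)^l$. This is below $N^{-2}$ for a large constant $l$. In both cases, therefore, w.h.p.\ every unknown that is not light satisfies
\begin{equation}\label{heavy}
 \sum_{i\notin E}|a_{\mu i}|\ge c_0d/8 .
\end{equation}

Take $y$ from Lemma~\ref{approx}(b) and set its components in $E$ to zero. The change tends to zero in both $|\cdot|_1$ and $|\cdot|_2$. By Lemma~\ref{upper}, the new vector satisfies
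\begin{equation}\label{cert}
 p\,b\cdot y=o(1),\qquad \|\ha y\|_\infty\le C\sqrt d,\qquad \|(\ha y+\kappa_0\one)_+\|_{L^2}=o(1).
\end{equation}
Suppose that $x\ge0$ solves \eqref{system}, and set its light components to zero. The equations outside $E$ still hold. They read
\begin{equation}\label{offE}
 \tW x+\lambda\one=\theta\quad\text{on }E^c,\qquad \lambda=|x|_1\,\E w-1 .
\end{equation}

\emph{The size of $x$.} Let $x'$ consist of the $\lfloor\rho M\rfloor$ largest components of $x$, and let $x''=x-x'$. Then $\|x''\|_\infty\le\|x\|_1/(\rho M)$, so $|x''|_2\le C|x|_1/\sqrt d$. By \eqref{heavy}, Lemma~\ref{lower}(a) applies to $x'$ and gives $c_1|x'|_*\le\|\theta\|_{L^1}+C|x''|_2$. Thus $|x|_*\le C(1+|x|_1)/\sqrt d$. By \eqref{offE} and Lemma~\ref{upper}(ii), the same bound holds for $|\lambda|$. Since $d\to\infty$, the formula for $\lambda$ now gives
\begin{equation}\label{size}
 |x|_1=1/\E w+o(1),\qquad |x|_*+|\lambda|\le C_1/\sqrt d
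\end{equation}
for a constant $C_1$.

\emph{The large components of $x$.} Use Lemma~\ref{clip} to write $x=C_1d^{-1/2}(u+v)$ with $u,v\ge0$. On $E^c$, equation \eqref{offE} becomes
\[
 Wu=\frac{\sqrt d}{C_1}(\theta-\lambda\one)-\tW v+A\sum_\mu u_\mu\,\one .
\]
The right side has $L^2$-norm at most $C(1+|v|_2)$. The left side is supported on at most $C|u|_0N$ equations. Hence $\|(Wu)1_{E^c}\|_{L^1}\le C\tau$. For small $\tau$, Lemma~\ref{upper}(iii) with $\omega=c_0/16$ and \eqref{heavy} imply $|u|_1\le C\tau$.

\emph{Contradiction.} As $y$ vanishes on $E$, we have $b\cdot y=x\cdot\ha y$. Therefore \eqref{cert} and \eqref{size} give
\begin{align*}
 o(1)=p\,x\cdot\ha y
 &\le\frac{C_1}{\sqrt d}\Big(|u|_1\|\ha y\|_\infty-\kappa_0|v|_1+\sqrt{Mp}\,|v|_2\,\|(\ha y+\kappa_0\one)_+\|_{L^2}\Big)\\
 &\le C\tau-\kappa_0/\E w+o(1).
\end{align*}
This is impossible for small $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
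Adding unknowns preserves solvability, so it suffices to consider $M=\lceil(1+\varepsilon)M_c\rceil$ and $M=\lfloor(1-\varepsilon)M_c\rfloor$. Passing to subsequences, we may assume that $d$ has a limit in $[0,\infty]$ and that the same term attains the maximum in $M_c$ for all $N$.

Let $M=\lfloor(1-\varepsilon)M_c\rfloor$. If $M_c=\alpha_cN$, then $d\ge c\log N$ and Proposition~\ref{unsat} applies. Otherwise $p_+\to0$, and each equation independently has no positive coefficient with probability $(1-p_+)^M\ge N^{-1+\varepsilon/2}$. W.h.p.\ such an equation exists, and it cannot be satisfied since $b_i>0$.

Let $M=\lceil(1+\varepsilon)M_c\rceil$. Suppose first that $d\to0$. An equation contains no private unknown with a positive coefficient with probability $(1-p_+(1-p)^{N-1})^M=o(1/N)$; here private means occurring in no other equation. W.h.p.\ all equations contain such an unknown, and these unknowns solve the system.

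In the other cases $M\le CN\log N$. Choose $t>0$ with $(1+\varepsilon)\P(w\ge t)\ge(1+\varepsilon/2)\P(w>0)$. The number of coefficients $a_{\mu i}\ge t$ in an equation is binomial with mean $\nu\asymp Mp$, and $\nu\ge(1+\varepsilon/2)\log N$. It is below $\delta\nu$ with probability at most $\exp(-\nu(1-\delta\log(e/\delta)))$, which is $o(1/N)$ for small $\delta$. So w.h.p.\ \eqref{cover} holds for all equations, with $D=\emptyset$ and a small constant $\eta$. Proposition~\ref{sat} with $b'=b$ finishes the proof.
\end{proof}

\section{Special cases}\label{sec6}

\subsection{Dense systems and the perceptron}

For fixed $p$, condition (B1) follows from (B2), and $M_c=\alpha_cN$. Taking $p=1$ and Gaussian $w$ proves the prediction of \cite{LE} for $A,B>0$. Landmann and Engel asked what happens for other distributions of the right-hand side. If $b_i=B+\gamma g_i/\sqrt N$ with independent, identically distributed $g_i$ of mean zero and variance one, then (B2) holds almost surely after normalization. So the threshold is the same for all such laws.

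For $r=0$ we obtain $\alpha_c=2$, the value in Wendel's theorem \cite{Wendel} and in the storage problem of the perceptron \cite{Gardner}.

\subsection{MacArthur's model with specialists}

In the random MacArthur model \cite{TM,LE18}, unknowns are species and equations are resources. One has $w=1$ and $b_i=1+\gamma g_i/\sqrt N$ with Gaussian $g_i$, so that $\zeta=(1-p)/(p\gamma^2)$. The shielded phase corresponds to solvability of \eqref{system}.

Keep $\zeta$ fixed and let a species consume $d=\chi\log N$ resources on average. The extreme values of $b_i$ converge in probability to $1\pm\sqrt{2/(\chi\zeta)}$. If $\chi<2/\zeta$, some $b_i$ is negative w.h.p., and no number of species suffices. If $\chi>2/\zeta$, Theorem~\ref{main} gives
\[
 M_c/N=\max\{\alpha_c(\zeta),\,1/\chi\}.
\]
The replica value is thus too small on the interval $2/\zeta<\chi<1/\alpha_c(\zeta)$. This interval is non-empty for large $\zeta$, since $\alpha_c\to2$.

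The replica line keeps a meaning there. For a fixed ratio $M/N$ between $\alpha_c$ and $1/\chi$, apply Proposition~\ref{sat} to the resources with at least $Mp/2$ consumers. It shows that w.h.p.\ all but $N^{1-c}$ resources can be balanced exactly, although the full system is unsolvable.

\subsection{Fractional matchings}

For $w=1$ and $b=\one$, a solution is a perfect fractional matching in a hypergraph on $N$ vertices with $M$ independent edges of binomial size and mean $d$. In uniform hypergraphs with a fixed edge size, such a matching appears when the last isolated vertex disappears \cite{Kriv,DK}. Theorem~\ref{main} gives
\[
 M_c=N\max\{2,\ (\log N)/d\}
\]
for the binomial model. Isolated vertices determine the threshold up to mean edge size $\frac12\log N$, and beyond it $(2+o(1))N$ edges are necessary and sufficient.

\section{Inside the sparse transition}\label{sec7}

On the sparse branch the right-hand side does not affect $M_c$. It does affect the next order. We define the degree of an equation as the number of unknowns that occur in it.

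\begin{theorem}\label{window}
Let $w=1$, $d\to\infty$ and $\limsup\alpha_cd/\log N<1$. In addition to (B2), assume $|b_i-1|\le1/4$ for all $i$. Fix $s\in\mathbb R$ and suppose that either
\begin{itemize}
\item[(a)] $b=\one$ and $Mp=\log N+s+o(1)$, or
\item[(b)] the $b_i$ are pairwise distinct and $Mp=\log N+\log\log N+s+o(1)$.
\end{itemize}
Then w.h.p.\ \eqref{system} is solvable if and only if all equations have degree at least one in case (a), and at least two in case (b). In both cases the probability of solvability tends to $\exp(-e^{-s})$.
\end{theorem}

\begin{proof}
The degrees are independent binomial variables and $Mp^2\to0$. In case (a) the number of equations of degree zero is asymptotically Poisson with mean $e^{-s}$. In case (b) there are w.h.p.\ none of degree zero, and the number of degree one has this Poisson limit. So only the equivalence needs proof.

\emph{Necessity.} This is clear in (a). In (b), an equation $i$ of degree one forces its unknown to equal $b_i$. That unknown then cannot occur in any equation $j$ with $b_j<b_i$. The expected number of equations of degree one that pass this test is
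\[
 Mp(1-p)^{M-1}\sum_{k=0}^{N-1}(1-p)^k=O(1/d)\to0 .
\]

\emph{Sufficiency.} Consider the bipartite graph that joins each equation to its unknowns. W.h.p.\ all its degrees are at most $C\log N$. Call an equation light if its degree is at most $\delta\log N$. Fix $\delta$ so small that a binomial variable with parameters $M-9$ and $p$ is at most $\delta\log N$ with probability at most $N^{-0.9}$. W.h.p.\ there are at most $N^{0.2}$ light equations.

Moreover, w.h.p.
\begin{itemize}
\item[($*$)] no connected subgraph with at most nine vertices contains two light equations, or a light equation and a cycle.
\end{itemize}
Indeed, the expected numbers of the relevant trees and unicyclic subgraphs are at most $(M+N)(C\log N)^8N^{-1.8}$ and $(C\log N)^9N^{-0.9}$. Both tend to zero, because $M\le N\log N$.

In case (b), choose two unknowns in each light equation $i$ and give them the value $b_i/2$. Let $D$ be the set of all unknowns of light equations, and set the other unknowns in $D$ to zero. By ($*$) this assignment is consistent and satisfies the light equations. Let $S$ be the set of the other equations. By ($*$) each of them contains at most one unknown of $D$. Its remaining right-hand side $b_j'$ is therefore at least $3/4-5/8=1/8$. Outside $S$ put $b'=b$.

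In case (a), choose one unknown in each light equation and give it the value $1$. Let $S$ be the set of equations that contain no chosen unknown. Let $D$ be the set of all unknowns of the equations outside $S$, and set those not chosen to zero. By ($*$) each equation outside $S$ contains exactly one chosen unknown, so it is satisfied. An equation in $S$ is not light. It contains at most one unknown of $D$, since otherwise it would start two distinct paths of length at most four to light equations, contrary to ($*$). Put $b'=b$.

In both cases $\#D$ and the number of indices with $b_j'\neq b_j$ are at most $N^{0.2}(C\log N)^3$. Hence $\#D=o(M)$ and $|b'-b|_2\to0$. Every equation in $S$ keeps at least $\delta\log N-1$ unknowns outside $D$. Also $\liminf M/N>\alpha_c$, by the assumption on $d$. Proposition~\ref{sat} completes the assignment to a solution.
\end{proof}

\section{Conclusion}\label{sec8}

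We determined the threshold for non-negative solutions of random linear equations at every density of the coefficient matrix. The formula of Landmann and Engel is asymptotically exact when $\alpha_cNp_+\ge\log N$. Below this connectivity the threshold is $(\log N)/p_+$. For zero-one matrices we obtained the limit law on this branch. In ecological terms, equal supplies require one consumer per resource, while unequal supplies require two, however small their differences are.

Our results do not give the width of the transition on the collective branch. They also exclude heavy-tailed coefficients and right-hand sides whose fluctuations are carried by a few equations. In those settings further local obstructions may arise, and it would be interesting to know whether a similar maximum formula describes them.

\begin{thebibliography}{99}
\bibitem{LE} S. Landmann, A. Engel, On non-negative solutions to large systems of random linear equations, arXiv:1904.06977.
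\bibitem{TM} M. Tikhonov, R. Monasson, Collective phase in resource competition in a highly diverse ecosystem, Phys. Rev. Lett. 118 (2017) 048103.
\bibitem{LE18} S. Landmann, A. Engel, Systems of random linear equations and the phase transition in MacArthur's resource-competition model, arXiv:1806.11358.
\bibitem{LE20} S. Landmann, A. Engel, Large systems of random linear equations with non-negative solutions: Characterizing the solvable and unsolvable phase, arXiv:2002.12595.
\bibitem{ALMT} D. Amelunxen, M. Lotz, M. McCoy, J. Tropp, Living on the edge: phase transitions in convex programs with random data, Inf. Inference 3 (2014) 224--294.
\bibitem{Gordon} Y. Gordon, On Milman's inequality and random subspaces which escape through a mesh in $\mathbb R^n$, Lecture Notes in Math. 1317, Springer, 1988, 84--106.
\bibitem{Stojnic} M. Stojnic, A framework to characterize performance of LASSO algorithms, arXiv:1303.7291.
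\bibitem{TOH} C. Thrampoulidis, S. Oymak, B. Hassibi, Regularized linear regression: a precise analysis of the estimation error, Proc. COLT, PMLR 40 (2015) 1683--1709.
\bibitem{BLM} M. Bayati, M. Lelarge, A. Montanari, Universality in polytope phase transitions and message passing algorithms, Ann. Appl. Probab. 25 (2015) 753--822.
\bibitem{OT} S. Oymak, J. Tropp, Universality laws for randomized dimension reduction, with applications, Inf. Inference 7 (2018) 337--446.
\bibitem{Tikh} K. Tikhomirov, On the probability that the convex hull of random points contains the origin, arXiv:2304.13133.
\bibitem{BOT} M. Bakhshi, J. Ostrowski, K. Tikhomirov, On the optimal objective value of random linear programs, preprint (2024).
\bibitem{AVZ} P. Abdalla, R. Vershynin, G. Zou, Feasibility correction in linear programs, arXiv:2609.36192.
\bibitem{Kriv} M. Krivelevich, Perfect fractional matchings in random hypergraphs, Random Struct. Algorithms 9 (1996) 317--334.
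\bibitem{DK} P. Devlin, J. Kahn, Perfect fractional matchings in $k$-out hypergraphs, Electron. J. Combin. 24(3) (2017) P3.60.
\bibitem{JS} W. Johnson, G. Schechtman, Sums of independent random variables in rearrangement invariant function spaces, Ann. Probab. 17 (1989) 789--808.
\bibitem{KM} S. Korada, A. Montanari, Applications of the Lindeberg principle in communications and statistical learning, IEEE Trans. Inf. Theory 57 (2011) 2440--2450.
\bibitem{BGIKS} R. Berinde, A. Gilbert, P. Indyk, H. Karloff, M. Strauss, Combining geometry and combinatorics: a unified approach to sparse signal recovery, Proc. 46th Allerton Conference (2008) 798--805.
\bibitem{Seginer} Y. Seginer, The expected norm of random matrices, Combin. Probab. Comput. 9 (2000) 149--166.
\bibitem{LPRT} A. Litvak, A. Pajor, M. Rudelson, N. Tomczak-Jaegermann, Smallest singular value of random matrices and geometry of random polytopes, Adv. Math. 195 (2005) 491--523.
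\bibitem{RV} M. Rudelson, R. Vershynin, The Littlewood--Offord problem and invertibility of random matrices, Adv. Math. 218 (2008) 600--633.
\bibitem{Rogozin} B. Rogozin, An estimate for concentration functions, Theory Probab. Appl. 6 (1961) 94--97.
\bibitem{Wendel} J. Wendel, A problem in geometric probability, Math. Scand. 11 (1962) 109--111.
\bibitem{Gardner} E. Gardner, The space of interactions in neural network models, J. Phys. A 21 (1988) 257--270.
\end{thebibliography}

\end{document}
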